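\documentclass{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,latexsym}

\newenvironment{proof}{\medskip\noindent{\bf Proof:\/}}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Betti numbers of definable Hausdorff limits:\\
a short proof of Zell's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $L$ be a Hausdorff limit of compact fibers of a bounded set
$A\sub\R^{n+r}$ that is definable in an o-minimal expansion of the real
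field. Zell bounded the Betti numbers of $L$ by those of certain
neighborhoods of the diagonal in the Cartesian powers of one fiber. We
give a short proof of this bound. The neighborhoods are glued into a
single space, through which the identity of $L$ factors up to homotopy.
The only tameness this requires is that $L$ be a neighborhood retract,
which we obtain from a dimension count. The proof quotes only textbook
results, and it applies to every fiber close enough to $L$.
\end{abstract}

\section*{Introduction}

Fix an o-minimal expansion of the real field (see~\cite{vdd98});
\emph{definable} will mean definable in this structure, with
parameters. Let $A\sub\R^{n+r}$ be bounded and definable, where
$n\geq1$. For $a\in\R^r$, write $A_a=\{\x\in\R^n\mid(\x,a)\in A\}$, and
let $A'$ be the set of parameters with a non-empty fiber. We suppose
that all the fibers are compact.

The \emph{Hausdorff distance} $d_H(X,Y)$ between non-empty compact
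subsets of $\R^n$ is the least $\eta$ such that every point of either
set is within distance $\eta$ of the other set. A compact set $L$ is
the \emph{Hausdorff limit} of the fibers $A_{a_i}$, $a_i\in A'$, if
$d_H(A_{a_i},L)\to0$. (In~\cite{zell} the two one-sided distances are
added, which gives the same limits.) Such a limit is known to be
definable. This is due to Br\"ocker~\cite{brocker} for semialgebraic
sets, and is in general a consequence of the Marker--Steinhorn
theorem~\cite{ms}. Other proofs were given by van den
Dries~\cite{vdd:H}, by Lion and Speissegger~\cite{ls}, and by
Kocel-Cynk, Paw{\l}ucki and Valette~\cite{kpv}. We will not assume this
result.

\subsection*{Main result}

For a compact set $X\sub\R^n$, an integer $p\geq0$ and $\delta>0$, the
\emph{expanded $p$-th diagonal} of $X$ is
\begin{equation}\label{eq:diag}
D^p(X,\delta)=\Big\{(\x_0,\ldots,\x_p)\in X^{p+1}\ \Big|\
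\sum_{0\leq i<j\leq p}|\x_i-\x_j|^2\leq\delta\Big\}.
\end{equation}
We abbreviate $D^p(A_a,\delta)$ to $D^p_a(\delta)$. Homology is
singular homology with coefficients in $\Z$, and $b_k$ is the rank of
$H_k$. We prove the following form of Zell's
theorem~\cite[Theorem~1]{zell}.

\begin{theorem}\label{th:main}
Let $L$ be the Hausdorff limit of a sequence $A_{a_i}$, where
$A\sub\R^{n+r}$ is bounded and definable and has compact fibers. There
are $a\in A'$ and $\delta>0$ such that
\begin{equation}\label{eq:main}
b_k(L)\leq\sum_{p+q=k}b_q(D^p_a(\delta))\qquad\text{for all }k.
\end{equation}
In fact, one can take any sufficiently small $\delta>0$, and then any
$a\in A'$ with $d_H(A_a,L)\leq\sqrt{\delta}/(5n)$.
\end{theorem}

The first assertion is the one proved in~\cite{zell}. That proof
reduces to a one-parameter family by means of the main theorem
of~\cite{ls}, and triangulates the parameter function to construct a
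compatible family of surjections from the fibers onto $L$. The spectral
sequence of~\cite{gvz} then bounds $b_k(L)$ in terms of fibered
products. Finally, these are shown to have the homology of the expanded
diagonals, using generic triviality twice, the continuity of \v{C}ech
homology, and an interleaving argument. The closest later work we know
is that of Barone and Basu~\cite{bb}, who recover the homotopy type of
a one-parameter semialgebraic limit from a join-like version of the
expanded diagonals. They rely on the same surjections and adapt the
same approximation technique.

\medskip

None of these steps is used here. Rather than map a fiber onto $L$, we
map $L$ into a space glued from the expanded diagonals. This only
requires moving the vertices of a fine triangulation to nearby points
of the fiber. The resulting map is injective in homology, which is
enough for an upper bound.

\medskip

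The topological ingredients are classical. The glued space is a
skeleton of Segal's fat realization~\cite[Appendix~A]{segal}, and
Proposition~\ref{prop:glue} is the usual estimate for its filtration by
skeleta. Fat realizations of spaces of tuples of small diameter also
appear in the work of M\'emoli and Wang~\cite{mw}. Comparing a space
with a complex of small simplices on a nearby set is the theme of the
theorems of Hausmann~\cite{hausmann} and Latschev~\cite{latschev} on
Vietoris--Rips complexes. In that setting, the device of taking convex
combinations and then retracting is used for instance
in~\cite{am,kmm}. Our contribution is to observe that the easy half of
such a comparison proves~\eqref{eq:main}, provided the tuples keep
their topology.

\subsection*{Application to effective estimates}

If $A$ is described without quantifiers by polynomials or Pfaffian
functions, then so is $D^p_a(\delta)$. Zell derives his explicit bounds
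for semialgebraic limits and for relative closures $X_0$ by inserting
the known estimates for such sets into~\eqref{eq:main},
see~\cite[Section~4]{zell}. That deduction uses only the statement of
Theorem~\ref{th:main}, so we do not repeat it.

\subsection*{Organization of the paper}

Section~\ref{sec:red} shows that $L$ is a retract of one of its
neighborhoods, and is the only place where o-minimality is used.
Section~\ref{sec:glue} constructs the glued space and bounds its Betti
numbers. Section~\ref{sec:approx} maps $L$ into that space and
concludes the proof.

\section{Reduction to neighborhood retracts and strategy}
\label{sec:red}

We use three standard facts.
\begin{itemize}
\item[(O1)] \emph{Cell decomposition} \cite[Chapter~3, \S2]{vdd98}.
Given a definable $Z\sub\R^{n+1}$, one can partition $\R^n$ into
finitely many connected definable cells, the open ones having a dense
union, with the following property. On each cell $C$ there are
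continuous definable functions $\xi_1<\cdots<\xi_m$ such that
$Z\cap(C\times\R)$ is a union of some of their graphs and some of the
bands into which these graphs cut $C\times\R$.

\item[(O2)] \emph{Dimension} \cite[Chapter~4, \S1]{vdd98}. A definable
subset of $\R^m$ has empty interior if and only if its dimension is
less than $m$. Taking the closure or a definable image does not
increase dimension. If $Z\sub\R^l\times\R^m$ is definable, so is
$B=\{u\in\R^l\mid\dim Z_u=m\}$, and $\dim B+m\leq\dim Z$.

\item[(O3)] \emph{Triangulation} \cite[Chapter~8, \S2]{vdd98}. A
compact definable subset of $\R^n$ is homeomorphic to a finite
simplicial complex. Being compact and locally contractible, it is
therefore a retract of a neighborhood in
$\R^n$~\cite[Theorem~A.7]{hatcher}.
\end{itemize}

Call an arbitrary subset of $\R^m$ \emph{thin} if it is contained in a
definable subset of $\R^m$ with empty interior.

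\begin{lemma}\label{lem:thin}
Let $P\sub\R^l$ and $Q\sub\R^m$. If $P\times Q$ is thin, then $P$ or
$Q$ is thin.
\end{lemma}

\begin{proof}
Let $Z\supseteq P\times Q$ be definable with $\dim Z<l+m$, and let $B$
be as in (O2), so that $\dim B<l$. If $P\sub B$, then $P$ is thin.
Otherwise, pick $u\in P\setminus B$. Then $Q\sub Z_u$ and
$\dim Z_u<m$, so $Q$ is thin.
\end{proof}

\begin{proposition}\label{prop:retract}
The set $L$ of Theorem~\ref{th:main} is definable. Consequently, for
some $\e>0$, it is a retract of $U=\{\y\in\R^n\mid\dist(\y,L)\leq\e\}$.
\end{proposition}

\begin{proof}
The function $f_a(\x)=\dist(\x,A_a)$ is definable in
$(\x,a)\in\R^n\times A'$, and the functions $f_{a_i}$ converge
pointwise to the continuous function $f(\x)=\dist(\x,L)$. Let
$\Gamma\sub\R^{n+1}$ be the graph of $f$. Then $\Gamma^{r+1}$ lies in
the closure of the image of the definable map
\begin{align*}
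A'\times(\R^n)^{r+1}&\longrightarrow(\R^{n+1})^{r+1},\\
(a,\x_0,\ldots,\x_r)&\longmapsto
\big((\x_0,f_a(\x_0)),\ldots,(\x_r,f_a(\x_r))\big).
\end{align*}
By (O2), this closure has dimension at most $r+n(r+1)<(n+1)(r+1)$. So
$\Gamma^{r+1}$ is thin, and repeated use of Lemma~\ref{lem:thin} shows
that $\Gamma$ is thin.

\medskip

Apply (O1) to a definable set $Z\supseteq\Gamma$ with empty interior.
Over an open cell $C$, the set $Z$ contains no band. Hence the sets
$\{\x\in C\mid f(\x)=\xi_j(\x)\}$, $1\leq j\leq m$, cover $C$. They are
disjoint and closed in $C$, and $C$ is connected, so $f=\xi_j$ on all
of $C$ for one index $j$. Thus the restriction of $f$ to the union of
the open cells is definable. That union is dense and $f$ is continuous,
so $\Gamma$ is the closure of the graph of this restriction. Therefore
$f$ is definable, and so is $L=f^{-1}(0)$.

The second assertion follows from (O3), since any neighborhood of the
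compact set $L$ contains $U$ when $\e$ is small.
\end{proof}

As recalled in the introduction, the definability of $L$ is not new,
and neither is the idea of controlling a member of a definable family
by finitely many of its points (compare~\cite{ls,kpv}). The argument is
included so that Theorem~\ref{th:main} rests on no earlier theorem
about limits.

\medskip

What remains is pure topology. From the expanded diagonals of a compact
set $X$ we will build a space $E_n$, and show that $b_k(E_n)$ is at
most $\sum_{p+q=k}b_q(D^p(X,\delta))$. We will then show that
$b_k(E_n)$ is at least $b_k(L)$ when $\delta$ is small and $X$ is close
to $L$.

\section{Construction of a space from the diagonals}
\label{sec:glue}

Fix a non-empty compact set $X\sub\R^n$ and $\delta>0$, and write
$D^p=D^p(X,\delta)$. Note that $D^0=X$, and that deleting an entry from
a tuple of $D^p$ gives a tuple of $D^{p-1}$. Let $\Delta^p$ be the
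simplex of all weights $(t_0,\ldots,t_p)$ with $t_i\geq0$ and
$\sum t_i=1$.

\begin{definition}\label{df:E}
The space $E_p$ is the quotient of the disjoint union
$\bigsqcup_{j=0}^p D^j\times\Delta^j$ by the following rule: if
$t_i=0$, the point $(\x_0,\ldots,\x_j;t_0,\ldots,t_j)$ is identified
with the point obtained by deleting $\x_i$ and $t_i$. Its class is
written $[\x_0,\ldots,\x_j;t_0,\ldots,t_j]$.
\end{definition}

The entries $\x_i$ are ordered and may repeat. Each class has exactly
one representative with all weights positive.

\begin{proposition}\label{prop:glue}
For every $k$, we have $b_k(E_n)\leq\sum_{p+q=k}b_q(D^p)$.
\end{proposition}

\begin{proof}
Let $p\geq1$. The space $E_p$ is obtained by attaching
$D^p\times\Delta^p$ to $E_{p-1}$ along $D^p\times\partial\Delta^p$, the
attaching map being the deletion of an entry of weight zero. In
particular $E_{p-1}$ is closed in $E_p$, and its complement is
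$D^p\times(\Delta^p\setminus\partial\Delta^p)\cong D^p\times\R^p$.

Let $c$ be the barycenter of $\Delta^p$, and let $M$ be the closed
subset $D^p\times\{c\}$ of $E_p$. Pushing the weights radially away
from $c$ is a deformation retraction of $E_p\setminus M$ onto
$E_{p-1}$. Using this, then excising $E_{p-1}$, and then applying the
K\"unneth formula, we get
\begin{align*}
H_k(E_p,E_{p-1})&\cong H_k(E_p,E_p\setminus M)\\
&\cong H_k\big(D^p\times\R^p,\,D^p\times(\R^p\setminus\{0\})\big)
\cong H_{k-p}(D^p).
\end{align*}
The exact sequence of the pair $(E_p,E_{p-1})$ now gives
\begin{equation*}
b_k(E_p)\leq b_k(E_{p-1})+b_{k-p}(D^p),
\end{equation*}
where the last term is zero if $p>k$. Since $E_0=D^0$, the result
follows by applying this for $p=1,\ldots,n$.
\end{proof}

\section{Approximation of the identity}
\label{sec:approx}

We keep $X$, $\delta$ and $E_n$ as in section~\ref{sec:glue}.

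\begin{proposition}\label{prop:approx}
Let $L\sub\R^n$ be a non-empty compact set that is a retract of
$U=\{\y\in\R^n\mid\dist(\y,L)\leq\e\}$. If
\begin{equation}\label{eq:scales}
5n\,d_H(X,L)\leq\sqrt{\delta}\leq\e/2,
\end{equation}
then $b_k(L)\leq b_k(E_n)$ for every $k$.
\end{proposition}

\begin{proof}
Put $\eta=\sqrt{\delta}/(5n)$, so that $d_H(X,L)\leq\eta$. We construct
continuous maps $g:L\to E_n$ and $\pi:E_n\to U$ whose composite is
homotopic to the inclusion of $L$ in $U$. That inclusion has a left
inverse, so it is injective in homology. Hence $g$ is injective in
homology too, which proves the proposition.

\medskip

Define $\pi$ by
\begin{equation*}
\pi[\x_0,\ldots,\x_p;t_0,\ldots,t_p]=\sum_{i=0}^p t_i\,\x_i.
\end{equation*}
This formula respects the identifications, so $\pi$ is well defined and
continuous. By~\eqref{eq:diag}, the points $\x_i$, and hence their
convex combinations, are within $\sqrt{\delta}$ of $\x_0$. Moreover
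$\x_0\in X$ is within $\eta$ of $L$. Since $\sqrt{\delta}+\eta\leq\e$,
the map $\pi$ takes its values in $U$.

\medskip

To define $g$, triangulate a cube containing $L$ by finitely many
affine simplices of diameter at most $\eta$. Let $K$ be the subcomplex
made of the closed simplices that meet $L$ and their faces, and fix a
total order on its vertices. Every vertex $\vv$ of $K$ is within $\eta$
of $L$, so we can choose $\vv'\in X$ with $|\vv'-\vv|\leq2\eta$. If
$\vv_0<\cdots<\vv_p$ span a simplex of $K$, then $p\leq n$ and
$|\vv_i'-\vv_j'|\leq5\eta$, so
\begin{equation*}
\sum_{0\leq i<j\leq p}|\vv_i'-\vv_j'|^2
\leq\frac{n(n+1)}{2}\,(5\eta)^2\leq(5n\eta)^2=\delta.
\end{equation*}
Thus $(\vv_0',\ldots,\vv_p')\in D^p$, and on this simplex we may set
\begin{equation*}
g\Big(\sum_{i=0}^p t_i\,\vv_i\Big)
=[\vv_0',\ldots,\vv_p';t_0,\ldots,t_p].
\end{equation*}
By the rule in Definition~\ref{df:E}, these formulas agree on common
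faces. They define a continuous map on the union of the simplices of
$K$, which we restrict to $L$.

\medskip

Finally, for $\y=\sum t_i\vv_i$ in $L$, we have
\begin{equation*}
|\pi(g(\y))-\y|=\Big|\sum_{i=0}^p t_i\,(\vv_i'-\vv_i)\Big|
\leq2\eta\leq\e.
\end{equation*}
The segment from $\y$ to $\pi(g(\y))$ therefore lies in $U$, and moving
along these segments is the required homotopy.
\end{proof}

\bigskip
\noindent
\textbf{Proof of Theorem~\ref{th:main}.} Take $\e$ from
Proposition~\ref{prop:retract} and any $\delta$ with
$0<\delta\leq\e^2/4$. Let $a\in A'$ satisfy
$d_H(A_a,L)\leq\sqrt{\delta}/(5n)$, as $a=a_i$ does for all large $i$.
Then~\eqref{eq:scales} holds for $X=A_a$, and
Propositions~\ref{prop:approx} and~\ref{prop:glue} give
\begin{equation*}
b_k(L)\leq b_k(E_n)\leq\sum_{p+q=k}b_q(D^p_a(\delta))
\end{equation*}
for every $k$. \hfill$\Box$

\begin{rem}
Sections~\ref{sec:glue} and~\ref{sec:approx} make no use of
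definability. The inequality
$b_k(L)\leq\sum_{p+q=k}b_q(D^p(X,\delta))$ thus holds for every compact
neighborhood retract $L\sub\R^n$ and every compact set $X$
satisfying~\eqref{eq:scales}, although its right-hand side may then be
infinite. The same proof works for homology with coefficients in any
field.
\end{rem}

\begin{thebibliography}{99}

\bibitem{am} H.~Adams and J.~Mirth.
Metric thickenings of Euclidean submanifolds. arXiv:1709.02492.

\bibitem{bb} S.~Barone and S.~Basu.
On homotopy types of limits of semi-algebraic sets and additive
complexity of polynomials. \emph{J. Eur. Math. Soc.} 16 (2014).
arXiv:1102.0080.

\bibitem{brocker} L.~Br\"ocker.
Families of semialgebraic sets and limits. In \emph{Real algebraic
geometry (Rennes, 1991)}, Lecture Notes in Math. 1524, Springer, 1992.

\bibitem{vdd98} L.~van den Dries.
\emph{Tame topology and o-minimal structures}. London Math. Soc.
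Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{vdd:H} L.~van den Dries.
Limit sets in o-minimal structures. In \emph{O-minimal structures,
Lisbon 2003} (M.~Edmundo, D.~Richardson and A.~Wilkie, eds.),
proceedings of a RAAG summer school.

\bibitem{gvz} A.~Gabrielov, N.~Vorobjov and T.~Zell.
Betti numbers of semialgebraic and sub-Pfaffian sets.
\emph{J. London Math. Soc.} 69 (2004), 27--43.

\bibitem{hatcher} A.~Hatcher.
\emph{Algebraic topology}. Cambridge University Press, 2002.

\bibitem{hausmann} J.-C.~Hausmann.
On the Vietoris--Rips complexes and a cohomology theory for metric
spaces. In \emph{Prospects in topology}, Ann. of Math. Stud. 138,
Princeton University Press, 1995.

\bibitem{kmm} K.~Kawamura, S.~Majhi and A.~Mitra.
The shadow of Vietoris--Rips complexes in limits. arXiv:2601.01359.

\bibitem{kpv} B.~Kocel-Cynk, W.~Paw{\l}ucki and A.~Valette.
A short geometric proof that Hausdorff limits are definable in any
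o-minimal structure. \emph{Adv. Geom.} 14 (2014), 49--58.

\bibitem{latschev} J.~Latschev.
Vietoris--Rips complexes of metric spaces near a closed Riemannian
manifold. \emph{Arch. Math.} 77 (2001), 522--528.

\bibitem{ls} J.-M.~Lion and P.~Speissegger.
A geometric proof of the definability of Hausdorff limits.
\emph{Selecta Math.} 10 (2004), 377--390.

\bibitem{ms} D.~Marker and C.~Steinhorn.
Definable types in o-minimal theories.
\emph{J. Symbolic Logic} 59 (1994), 185--198.

\bibitem{mw} F.~M\'emoli and Q.~Wang.
Critical diameters and Vietoris--Rips filtrations. arXiv:2609.33009.

\bibitem{segal} G.~Segal.
Categories and cohomology theories.
\emph{Topology} 13 (1974), 293--312.

\bibitem{zell} T.~Zell.
Topology of definable Hausdorff limits.
\emph{Discrete Comput. Geom.} 33 (2005), 423--443. arXiv:math/0307369.

\end{thebibliography}

\end{document}
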